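\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\cH}{\mathcal H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\jt}{\langle t\rangle}
\DeclareMathOperator{\erf}{erf}

\title[A short proof of almost global existence]{A short proof of almost global existence for the Prandtl equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the almost global existence theorem of Ignatova and Vicol for the two dimensional Prandtl equations, with data that are tangentially analytic and $\eps$-close to the error function profile. We expand the solution in powers of the datum. One energy inequality, written in self-similar variables, gives both the absolute convergence of this series and uniqueness. The proof also removes a logarithm from the exponent: for data with analyticity radius $2\tau_0$, the lifespan is at least $\exp(c\tau_0^{3/2}/\eps)$.
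\end{abstract}

\maketitle

\section{Introduction}

When the outer Euler flow is a constant $\kappa\in\RR$, the Prandtl equations on $\HH=\RR\times(0,\infty)$ read
\begin{equation}\label{eq:P}
\begin{aligned}
&\partial_t u^P-\partial_y^2u^P+u^P\partial_xu^P+v^P\partial_yu^P=0,\qquad \partial_xu^P+\partial_yv^P=0,\\
&u^P|_{y=0}=v^P|_{y=0}=0,\qquad u^P|_{y=\infty}=\kappa,\qquad u^P|_{t=0}=u_0^P.
\end{aligned}
\end{equation}
The datum is assumed to be compatible, so that $u_0^P|_{y=0}=0$. With $\jt=1+t$, the shear flow $\kappa\erf(y/\sqrt{4\jt})$ is an exact solution. Ignatova and Vicol~\cite{IV16} proved that its tangentially analytic perturbations of size $\eps$ live at least until time $\exp(\eps^{-1}/\log\eps^{-1})$. The purpose of this paper is to give a simpler proof of their theorem, in the following slightly stronger form.

\begin{theorem}[\bf Almost global existence]\label{thm:main}
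Let $C_*=672$, let $\kappa\in\RR$, and let $\eps,\tau_0>0$ satisfy $C_*\eps\le\tau_0^{3/2}$. Set $u_0=u_0^P-\kappa\erf(y/2)$ and $g_0=\partial_yu_0+\frac y2u_0$, and assume that
\begin{equation}\label{eq:data}
\sum_{m\ge0}\frac{\sqrt{m+1}}{m!}\,(2\tau_0)^m\,\|e^{y^2/8}\partial_x^mg_0\|_{L^2(\HH)}\le\eps .
\end{equation}
Then \eqref{eq:P} has a unique solution on $[0,T_\eps]$, where
\[
T_\eps=\exp\Big(\frac{\tau_0^{3/2}}{C_*\eps}\Big).
\]
The solution is real-analytic in $x$ with radius at least $\tau_0$. At every positive time, its difference from the shear flow lies in a Gaussian-weighted $H^2$ space in $y$.
\end{theorem}

The solution class is specified in Definition~\ref{def:sol}, and quantitative bounds are stated in Theorem~\ref{thm:precise}.

\begin{remark}[\bf The theorem of Ignatova and Vicol]
The hypotheses of \cite[Theorem 1.1]{IV16} are \eqref{eq:data}, the smallness of $\eps$, and $C_*/\log\frac1\eps\le\tau_0^{3/2}\le1/(C_*\eps^3)$. For any $\eps\in(0,1)$, the lower bound on $\tau_0$ alone gives
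\[
\frac{\tau_0^{3/2}}{C_*\eps}\ge\frac{\eps^{-1}}{\log\eps^{-1}}\ge1 .
\]
Thus Theorem~\ref{thm:main} contains that result, including its uniformity in $\kappa$. The detailed estimates of \cite[Theorem 2.2]{IV16} are recovered in Remark~\ref{rem:IV}.
\end{remark}

\subsection{Local well-posedness}
The term $v^P\partial_yu^P$ loses a tangential derivative. For data that are monotone in $y$ the loss can be avoided, as was shown by Oleinik~\cite{Ole66}, and later through energy methods in~\cite{AWXY15,MW15}. Without monotonicity the linearized problem is ill-posed in Sobolev spaces~\cite{GVD10}. Local solutions exist for analytic data~\cite{SC98}, for data that are analytic in $x$ only~\cite{LCS03,KV13}, and for data of Gevrey class~$2$ in $x$~\cite{DGV19}.

\subsection{Long time existence}
Monotone data with a favorable pressure give global weak solutions~\cite{XZ04}, whereas large non-monotone data may blow up~\cite{EE97}. For analytic data and outer flow of size $\eps$, Zhang and Zhang~\cite{ZZ16} obtained a lifespan of order $\eps^{-4/3}$, which was then improved in~\cite{IV16}. Related lifespan bounds for magnetic and for three dimensional boundary layers appear in~\cite{XY18,PX22}.

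Paicu and Zhang~\cite{PZ21} proved global existence for small analytic data by Littlewood--Paley methods, and their result was extended to Gevrey class~$2$ in~\cite{WWZ21}. They assume that $\int_0^\infty u_0\,dy=0$ and that the outer flow is small and decays in time, so their theorem does not cover Theorem~\ref{thm:main}. In this generality, the only earlier proof known to us is the one in~\cite{IV16}.

\subsection{The shorter proof}
The largest part of the argument in~\cite{IV16} is the construction of the solution. The difficulty is a circularity: the analyticity radius solves an ODE driven by a norm of the solution, and this norm is computed at that same radius. In~\cite{IV16} this is resolved by adding tangential viscosity, running a two-step Picard iteration in Sobolev spaces, recovering analyticity afterwards, applying the Arzel\`a--Ascoli theorem twice to the radii, and finally removing the viscosity.

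We replace all of these steps by one observation. Write the solution as a series $\sum_nG_n$, where $G_n$ is homogeneous of degree $n$ in the datum. Each $G_n$ solves a linear equation in which no radius appears. Since the energy inequality is of degree one in the norms, it can be summed over $n\le N$. The \emph{sum of the norms} of $G_1,\dots,G_N$ then obeys the same a priori estimate as the norm of a solution would. Hence the a priori estimate itself proves that the series converges absolutely. A decreasing radius is used only inside this estimate, for fixed $N$, and the radii for different $N$ are never compared.

The estimates also become shorter. In the variables $s=\log\jt$ and $z=y/\sqrt{\jt}$, time appears explicitly only in a skew-symmetric term. For the weight $e^{z^2/8}$ the linear flow is a contraction, and the whole nonlinearity is controlled by one bilinear inequality for functions of $z$. There are no powers of $\jt$ to track and no $\eps$-dependent parameters to tune. The radius decreases at an average speed $O(\eps)$, so the solution lives until $s\sim1/\eps$.

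Several ingredients are borrowed, although every estimate that we use is proved below. From~\cite{IV16} we take the error function profile, the good unknown (modeled there on the work of Masmoudi and Wong, cf.~\cite{MW15}), the $\ell^1$ analytic norms (which go back to~\cite{KV13}), the quotient form of the dissipation, and the splitting of the difference of two solutions. Letting the solution drive the radius is an established idea~\cite{OT01,Che04,KV13}, also used in~\cite{IV16}. The endpoint Gaussian weight and our proof of the weighted Poincar\'e inequality are found in~\cite{PZ21}. Self-similar variables are a standard tool for parabolic equations~\cite{EK87,GW02}. Expansions in powers of the datum are classical (see e.g.~\cite{BT06}), and our use of them is in the spirit of Cauchy's majorants and of the generator functions of Grenier and Nguyen~\cite{GN19}.

\subsection*{Organization of the paper}
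Section~\ref{sec:setting} contains the change of variables and the precise statement. In Section~\ref{sec:apriori} we prove a bilinear estimate and a linear estimate. These give uniqueness in Section~\ref{sec:uniqueness} and existence in Section~\ref{sec:existence}.

\section{The rescaled good unknown, function spaces, and the main result}\label{sec:setting}

\subsection{The good unknown in self-similar variables}
Subscripts $s,x,z$ denote derivatives. Let $s=\log\jt$, $z=y/\sqrt{\jt}$, and $\Phi(z)=\erf(z/2)$, and write
\[
u^P=\kappa\Phi(z)+e^{-s}U(s,x,z),\qquad v^P=e^{-s/2}V(s,x,z),\qquad V=-\int_0^zU_x\,d\zeta .
\]
Let $A=\partial_z+\frac z2$. The good unknown is $G=AU$, and $G|_{s=0}=g_0$. Since $U|_{z=0}=0$, we recover $U$ by
\begin{equation}\label{eq:J}
U=JG,\qquad Jf(z)=\int_0^ze^{-(z^2-\zeta^2)/4}f(\zeta)\,d\zeta .
\end{equation}
Using $U_{zz}+\frac z2U_z=G_z-\frac12U$, we find that \eqref{eq:P} becomes
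\begin{equation}\label{eq:U}
U_s-G_z-\tfrac12U+\kappa e^s(\Phi U_x+\Phi'V)+UU_x+VU_z=0 .
\end{equation}
At $z=0$ this says that $G_z=0$. Because $A\Phi'=0$ and $U_x+V_z=0$, we have
\[
A(\Phi U_x+\Phi'V)=\Phi G_x,\qquad A(UU_x+VU_z)=UG_x+V(G_z-\tfrac12U).
\]
Applying $A$ to \eqref{eq:U} therefore gives
\begin{equation}\label{eq:G}
\cL G=q(G,G_x),\qquad G_z|_{z=0}=0,\qquad G|_{s=0}=g_0,
\end{equation}
where
\begin{align*}
\cL f&=f_s-f_{zz}-\tfrac z2f_z-\tfrac12f+\kappa e^s\Phi f_x,\\
q(f,h)&=-(Jf)\,h+\big(f_z-\tfrac12Jf\big)\int_0^zJh\,d\zeta .
\end{align*}
Note that the bilinear map $q$ acts in the variable $z$ only.

\subsection{Function spaces}
Fix $\alpha\in[1/4,1/2]$. The solution is constructed with $\alpha=1/2$, and the other values allow us to prove uniqueness in a larger class. For functions of $z$ and of $(x,z)$, respectively, we set
\[
|f|_\alpha^2=\int_0^\infty f^2e^{\alpha z^2/2}\,dz,\qquad \|f\|^2=\int_\RR|f(x,\cdot)|_\alpha^2\,dx .
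\]
Let $\cH$ be the Hilbert space with norm $\|\cdot\|$ and inner product $\langle\cdot,\cdot\rangle$, and let $\cV=\{f\in\cH\colon f_z\in\cH\}$. By truncation and mollification, $C_c^\infty(\RR\times[0,\infty))$ is dense in $\cV$. With $M_m=\sqrt{m+1}/m!$ and the convention $0/0=0$, define the analytic norm and the associated dissipation by
\[
\|f\|_\tau=\sum_{m\ge0}M_m\tau^m\|\partial_x^mf\|,\qquad
[f]_\tau=\sum_{m\ge0}M_m\tau^m\frac{\|\partial_x^mf_z\|^2}{\|\partial_x^mf\|}.
\]
The norm $\|f\|_\tau$ increases with $\tau$ and with $\alpha$, and \eqref{eq:data} says that $\|g_0\|_{2\tau_0}\le\eps$ for $\alpha=1/2$. Since $M_m\le(m+1)M_{m+1}$ and $\|f\|_\tau$ is convex in $\tau$, we have the Cauchy estimate
\begin{equation}\label{eq:Cauchy}
\|f_x\|_\tau\le\partial_\tau\|f\|_\tau\le\frac{\|f\|_r}{r-\tau},\qquad 0<\tau<r .
\end{equation}
The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
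\|f_z\|_\tau^2\le\|f\|_\tau\,[f]_\tau .
\end{equation}
Given $S>0$, we denote by $\cZ_\tau$ the space of functions $f(s,x,z)$ such that
\[
\|f\|_\tau\in L^\infty(0,S)\qquad\text{and}\qquad\|f_z\|_\tau\in L^2(0,S).
\]

\subsection{The main result}
\begin{definition}[\bf Tangentially analytic solutions]\label{def:sol}
We say that $f$ solves $\cL f=F$ with datum $f_0$ if
\begin{equation}\label{eq:weak}
\int_0^S\!\!\int_\HH\Big(-f\psi_s+f_z\psi_z+\big(\kappa e^s\Phi f_x-\tfrac z2f_z-\tfrac12f-F\big)\psi\Big)=\int_\HH f_0\,\psi|_{s=0}
\end{equation}
for all $\psi\in C_c^\infty([0,S)\times\RR\times[0,\infty))$. This encodes the Neumann condition and does not involve $\alpha$. A \emph{solution} of \eqref{eq:G} is a function $G$ which lies in $\cZ_\tau$ for some $\tau>0$ and some $\alpha\in[1/4,1/2]$, and which solves $\cL G=q(G,G_x)$ with datum $g_0$. We call the corresponding pair $(u^P,v^P)$ a solution of \eqref{eq:P}.
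\end{definition}

The weak forms of \eqref{eq:U} and \eqref{eq:G} are equivalent in this class. Indeed, test \eqref{eq:U} against $\chi=-\psi_z+\frac z2\psi$, and integrate by parts in $z$ in every term except $G_z$. Since $U$ and $V$ vanish at $z=0$, there are no boundary terms, and the result is \eqref{eq:weak} for $G$. Every test function $\chi$ arises in this way, from $\psi=\int_z^\infty e^{(z^2-\zeta^2)/4}\chi\,d\zeta$.

\begin{theorem}[\bf Main result]\label{thm:precise}
Let $\kappa\in\RR$, assume \eqref{eq:data}, and let $S>0$ satisfy
\begin{equation}\label{eq:S}
224\,\eps\,(1+S)\le\tau_0^{3/2}.
\end{equation}
Then \eqref{eq:G} has a unique solution $G$ on $[0,S]$. For every $\alpha\in[1/4,1/2]$ and $s\in[0,S]$ it obeys
\begin{equation}\label{eq:bounds}
\|G(s)\|_{\tau_0}\le\eps,\qquad
\int_0^s[G]_{\tau_0}\le2\eps(1+s),\qquad
\frac{56}{\tau_0^{1/2}}\int_0^s\|G_z\|_{\tau_0}\|G_x\|_{\tau_0}\le\eps .
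\end{equation}
Moreover, for each $m\ge0$ the function $s^{1/2}\|\partial_x^mG_z(s)\|$ is bounded on $(0,S]$. If $\partial_x^mg_0\in\cV$, then $\|\partial_x^mG_z(s)\|$ is bounded on $[0,S]$.
\end{theorem}

\section{A priori estimates}\label{sec:apriori}
Throughout this section $\alpha\in[1/4,1/2]$ is arbitrary.

\subsection{Bounds in the normal variable}
\begin{lemma}[\bf Weighted inequalities]\label{lem:z}
Let $f,h$ be functions of $z$ with $|f|_\alpha$, $|f_z|_\alpha$, and $|h|_\alpha$ finite. Then
\begin{equation}\label{eq:Poincare}
\alpha|f|_\alpha^2\le|f_z|_\alpha^2,\qquad \alpha|zf|_\alpha\le2|f_z|_\alpha,\qquad \int_0^\infty zff_z\,e^{\alpha z^2/2}\,dz\le0,
\end{equation}
and
\begin{equation}\label{eq:q}
|q(f,h)|_\alpha\le28\,|f_z|_\alpha|h|_\alpha .
\end{equation}
\end{lemma}

\begin{proof}
By density, it suffices to prove \eqref{eq:Poincare} for $f\in C_c^\infty([0,\infty))$. Integrating $\partial_z(zf^2e^{\alpha z^2/2})$ gives
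\[
|f|_\alpha^2+\alpha|zf|_\alpha^2=-2\int_0^\infty zff_z\,e^{\alpha z^2/2}\,dz
\le2|zf|_\alpha|f_z|_\alpha\le\alpha|zf|_\alpha^2+\alpha^{-1}|f_z|_\alpha^2,
\]
which contains all three claims. Next we show that
\begin{equation}\label{eq:Jbounds}
\|Jh\|_{L^\infty}\le\|h\|_{L^1}\le2|h|_\alpha,\qquad |Jh|_\alpha\le3|h|_\alpha .
\end{equation}
Note that $\int_0^\infty e^{-z^2/8}\,dz=\sqrt{2\pi}<3$. The first two inequalities follow from \eqref{eq:J} and Cauchy--Schwarz. For the third, we use $(1-\alpha)(z^2-\zeta^2)\ge\frac12(z-\zeta)^2$ for $0\le\zeta\le z$ to write
\[
e^{\alpha z^2/4}|Jh(z)|\le\int_0^ze^{-(z-\zeta)^2/8}\,e^{\alpha\zeta^2/4}|h(\zeta)|\,d\zeta,
\]
and apply Young's convolution inequality. By \eqref{eq:Jbounds},
\[
|q(f,h)|_\alpha\le\|Jf\|_{L^\infty}|h|_\alpha+\big|f_z-\tfrac12Jf\big|_\alpha\|Jh\|_{L^1}
\le2|f|_\alpha|h|_\alpha+6\big(|f_z|_\alpha+\tfrac32|f|_\alpha\big)|h|_\alpha .
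\]
Since $|f|_\alpha\le2|f_z|_\alpha$, this proves \eqref{eq:q}.
\end{proof}

\subsection{The bound for the nonlinear term}
\begin{lemma}[\bf Bilinear estimate]\label{lem:bilinear}
If $\|f\|_\tau$, $\|f_z\|_\tau$, and $\|h\|_\tau$ are finite, then
\[
\|q(f,h)\|_\tau\le56\,\tau^{-1/2}\,\|f_z\|_\tau\|h\|_\tau .
\]
\end{lemma}

\begin{proof}
Let $b_j=\frac{\tau^j}{j!}\|\partial_x^jh\|$ and $\bar b_j=\frac{\tau^j}{j!}\sup_x|\partial_x^jh|_\alpha$. Define $a_i$ and $\bar a_i$ in the same way from $f_z$. Agmon's inequality $\sup_x|h|_\alpha^2\le\|h\|\,\|h_x\|$, applied to $\partial_x^jh$, gives
\begin{equation}\label{eq:Agmon}
\sum_{j\ge0}\bar b_j\le\tau^{-1/2}\sum_{j\ge0}\sqrt{j+1}\,\sqrt{b_jb_{j+1}}\le\tau^{-1/2}\|h\|_\tau .
\end{equation}
Likewise $\sum_i\bar a_i\le\tau^{-1/2}\|f_z\|_\tau$. By the Leibniz rule and \eqref{eq:q},
\[
\|q(f,h)\|_\tau\le28\sum_{i,j\ge0}\sqrt{i+j+1}\,\min\{a_i\bar b_j,\ \bar a_ib_j\}
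\le28\Big(\|f_z\|_\tau\sum_j\bar b_j+\|h\|_\tau\sum_i\bar a_i\Big),
\]
where we used $\sqrt{i+j+1}\le\sqrt{i+1}+\sqrt{j+1}$. The lemma follows.
\end{proof}

\subsection{The energy inequality for the linear problem}
We use two textbook facts about a triple of separable Hilbert spaces $\cV\subset\cH\subset\cV'$. First, if $f\in L^2(0,S;\cV)$ and $f_s\in L^2(0,S;\cV')$, then $f\in C([0,S];\cH)$ and $\|f\|^2$ is absolutely continuous, with derivative $2\langle f_s,f\rangle$ \cite[Chapter III, Lemma 1.2]{Tem77}. The second is the theorem of J.-L.~Lions \cite[Theorem 10.9]{Bre11}. Let $b(s;\cdot,\cdot)$ be uniformly bounded bilinear forms on $\cV$, measurable in $s$, with $b(s;f,f)\ge c\|f\|_\cV^2-C\|f\|^2$ for some $c>0$. Then for $f_0\in\cH$ and $F\in L^2(0,S;\cV')$, the problem
\begin{equation}\label{eq:Lions}
\langle f_s,h\rangle+b(s;f,h)=\langle F,h\rangle\quad\text{for all }h\in\cV,\qquad f(0)=f_0,
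\end{equation}
has a unique solution with the above regularity.

\begin{lemma}[\bf Linear estimate]\label{lem:linear}
Let $r>0$. Assume that $\|f_0\|_r<\infty$, that $\|F\|_r\in L^1(0,S)$, and that $\partial_x^mF\in L^2(0,S;\cH)$ for all $m$. Then $\cL f=F$ has a unique solution $f\in\cZ_r$ with datum $f_0$. For every $s\le S$ and every nonincreasing, absolutely continuous $\tau\colon[0,s]\to(0,r]$, we have
\begin{equation}\label{eq:energy}
\|f(s)\|_{\tau(s)}+\int_0^s\Big([f]_\tau+|\dot\tau|\,\|f_x\|_\tau\Big)
\le\|f_0\|_{\tau(0)}+\int_0^s\Big(\tfrac12\|f\|_\tau+\|F\|_\tau\Big).
\end{equation}
\end{lemma}

\begin{proof}
Substituting $\psi=he^{\alpha z^2/2}$ turns \eqref{eq:weak} into \eqref{eq:Lions}, with
\begin{equation}\label{eq:b}
b(s;f,h)=\langle f_z,h_z\rangle-(\tfrac12-\alpha)\langle f_z,zh\rangle-\tfrac12\langle f,h\rangle+\kappa e^s\langle\Phi f_x,h\rangle .
\end{equation}
By \eqref{eq:Poincare}, the first three terms are bounded on $\cV\times\cV$, and $\langle f_z,zf\rangle\le0$. The last term vanishes for $h=f$. Hence, for $f\in\cV$ with $f_x\in\cH$,
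\[
b(s;f,f)\ge\|f_z\|^2-\tfrac12\|f\|^2 .
\]

Suppose first that $f$ is a solution with $\partial_x^mf\in L^2(0,S;\cV)$ for all $m$. Since $\partial_x$ commutes with $\cL$, the equation gives $\partial_x^mf_s\in L^2(0,S;\cV')$, and $p=\|\partial_x^mf\|$ and $d=\|\partial_x^mf_z\|$ obey
\begin{equation}\label{eq:L2}
\tfrac12(p^2)'+d^2\le\tfrac12p^2+p\,\|\partial_x^mF\| .
\end{equation}
Multiply by $\tau^m(p^2+\eta^2)^{-1/2}$, integrate in time, and let $\eta\to0$. This gives
\[
(\tau^mp)(s)+\int_0^s\Big(\tau^m\frac{d^2}{p}+|\dot\tau|\,m\tau^{m-1}p\Big)
\le(\tau^mp)(0)+\int_0^s\tau^m\Big(\frac p2+\|\partial_x^mF\|\Big).
\]
Multiplying by $M_m$, summing over $m$, and using the first inequality in \eqref{eq:Cauchy}, we obtain \eqref{eq:energy}. For constant $\tau$, the last display and Gr\"onwall's lemma also give $p(s)\le e^{s/2}\big(p(0)+\int_0^s\|\partial_x^mF\|\big)$. This proves uniqueness and shows that $\|f\|_r$ is bounded. Then \eqref{eq:energy} and \eqref{eq:CS} give $f\in\cZ_r$.

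It remains to find such a solution. Let $P_\lambda$ be the projection onto the $x$-frequencies $|\xi|\le\lambda$, which commutes with $\cL$. The form $b$ is bounded on $P_\lambda\cV$, so Lions' theorem provides a solution $f^\lambda$ with data $P_\lambda f_0$ and $P_\lambda F$. By \eqref{eq:L2} for $f^\lambda-f^{\lambda'}$ and Gr\"onwall's lemma, each $\partial_x^mf^\lambda$ converges in $L^2(0,S;\cV)$ as $\lambda\to\infty$. The limit of $f^\lambda$ satisfies \eqref{eq:weak}.
\end{proof}

\section{Uniqueness}\label{sec:uniqueness}
Let $G$ and $\widetilde G$ be two solutions of \eqref{eq:G}. Take $\alpha=1/4$, and choose $r>0$ so that both lie in $\cZ_{2r}$. The difference $W=G-\widetilde G$ has zero datum and solves
\[
\cL W=F:=q(G,W_x)+q(W,\widetilde G_x).
\]
By Lemma~\ref{lem:bilinear} and \eqref{eq:Cauchy} we have $\|F\|_r\in L^2(0,S)$, so Lemma~\ref{lem:linear} applies. Set $k=56(r/2)^{-1/2}$ and $K=k\operatorname{ess\,sup}_s\|\widetilde G_x\|_r$, which is finite by \eqref{eq:Cauchy}. Choose $\sigma>0$ such that $k\int_I\|G_z\|_r\le r/2$ for all intervals $I\subset[0,S]$ of length at most $\sigma$.

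Suppose that $W=0$ on $[0,s_0]$, as is the case for $s_0=0$. For $s\le\min\{s_0+\sigma,S\}$, let
\[
\tau(s)=r-k\int_{s_0}^{\max\{s,s_0\}}\|G_z\|_r\ \in[r/2,r].
\]
Lemma~\ref{lem:bilinear} and \eqref{eq:CS} give
\[
\|F\|_\tau\le|\dot\tau|\,\|W_x\|_\tau+K\|W_z\|_\tau
\le|\dot\tau|\,\|W_x\|_\tau+[W]_\tau+\tfrac14K^2\|W\|_\tau .
\]
The first two terms on the right are absorbed by the left side of \eqref{eq:energy}, which is finite. Therefore
\[
\|W(s)\|_{\tau(s)}\le\big(\tfrac12+\tfrac14K^2\big)\int_0^s\|W\|_\tau ,
\]
and by Gr\"onwall's lemma $W$ vanishes up to time $\min\{s_0+\sigma,S\}$. Finitely many such steps cover $[0,S]$.

\section{Existence}\label{sec:existence}
We now take $\alpha=1/2$ unless otherwise stated. For this value, the first inequality in \eqref{eq:Poincare} gives
\begin{equation}\label{eq:critical}
\tfrac12\|f\|_\tau\le[f]_\tau ,
\end{equation}
so the dissipation in \eqref{eq:energy} compensates for the growth term.

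\subsection{Expansion in powers of the datum}
Let $G_1$ solve $\cL G_1=0$ with datum $g_0$. For $n\ge2$, let $G_n$ solve
\begin{equation}\label{eq:Gn}
\cL G_n=F_n:=\sum_{i+j=n}q(G_i,\partial_xG_j)
\end{equation}
with zero datum, where $i,j\ge1$. Each $G_n$ exists on $[0,S]$ and lies in $\cZ_r$ for all $r<2\tau_0$. For $n=1$ this is Lemma~\ref{lem:linear}. If it holds for $G_1,\dots,G_{n-1}$, then Lemma~\ref{lem:bilinear} and \eqref{eq:Cauchy} give $\|F_n\|_r\in L^2(0,S)$ for all $r<2\tau_0$, and Lemma~\ref{lem:linear} applies again.

\subsection{Absolute convergence of the series}
Fix $N$. For $s\in[0,S]$ and $\tau\in[\tau_0,3\tau_0/2]$, define the following functions of $(s,\tau)$:
\[
X=\sum_{n\le N}\|G_n\|_\tau,\qquad Y=\sum_{n\le N}\|\partial_xG_n\|_\tau,\qquad
D=\sum_{n\le N}\|\partial_zG_n\|_\tau,\qquad E=\sum_{n\le N}[G_n]_\tau .
\]
Let $k=56\tau_0^{-1/2}$. From \eqref{eq:critical}, from \eqref{eq:CS} and Cauchy--Schwarz, and from Lemma~\ref{lem:bilinear}, we get
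\begin{equation}\label{eq:three}
\tfrac12X\le E,\qquad D^2\le XE,\qquad \sum_{2\le n\le N}\|F_n\|_\tau\le kDY .
\end{equation}

We choose the radius by solving
\begin{equation}\label{eq:tau}
\dot\tau=-2kD(s,\tau),\qquad\tau(0)=\tfrac32\tau_0,
\end{equation}
where $D(s,\cdot)$ is extended to $\RR$ by its values at the endpoints of $[\tau_0,3\tau_0/2]$. Here $D$ is a known function. It is measurable in $s$, continuous in $\tau$ for almost every $s$, and bounded by $D(s,3\tau_0/2)\in L^1(0,S)$. These are the hypotheses of Carath\'eodory's existence theorem \cite[Chapter 2, Section 1]{CL55}, so \eqref{eq:tau} has an absolutely continuous solution on $[0,S]$.

Let $s_*$ be the largest time in $[0,S]$ with $\tau(s_*)\ge\tau_0$. For $s\le s_*$, we add the inequalities \eqref{eq:energy} for $G_1,\dots,G_N$. By \eqref{eq:tau} and the last bound in \eqref{eq:three},
\begin{equation}\label{eq:key}
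X(s,\tau(s))+\int_0^s\big(E-\tfrac12X\big)+k\int_0^sDY\le\eps ,
\end{equation}
where the integrands are evaluated along $\tau$. All three terms on the left are nonnegative. Using \eqref{eq:three}, we deduce in turn that
\begin{equation}\label{eq:chain}
X\le\eps,\qquad\int_0^sE\le\eps\big(1+\tfrac s2\big),\qquad\int_0^sD^2\le\eps^2\big(1+\tfrac s2\big),\qquad\int_0^sD<\eps(1+s).
\end{equation}
By \eqref{eq:tau} and \eqref{eq:S},
\[
\tau(s_*)>\tfrac32\tau_0-2k\eps(1+S)\ge\tau_0 ,
\]
and therefore $s_*=S$. Since $X$, $Y$, and $D$ increase with the radius, their bounds hold at the fixed radius $\tau_0$. We let $N\to\infty$ and find, by monotone convergence, that the full sums at radius $\tau_0$ obey
\begin{equation}\label{eq:sums}
\sup_{[0,S]}X_\infty\le\eps,\qquad\int_0^SD_\infty^2\le\eps^2\big(1+\tfrac S2\big),\qquad k\int_0^SD_\infty Y_\infty\le\eps .
\end{equation}

\subsection{Conclusion of the proof of Theorem~\ref{thm:precise}}
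By \eqref{eq:sums}, the function $G=\sum_nG_n$ lies in $\cZ_{\tau_0}$ and obeys the first and third bounds in \eqref{eq:bounds}. By \eqref{eq:Cauchy} we have $\sum_n\|\partial_xG_n\|_{\tau_0/2}\le2\eps/\tau_0$. Lemma~\ref{lem:bilinear} then shows that, for almost every $s$, the series $\sum_{i,j}q(G_i,\partial_xG_j)$ converges absolutely to $q(G,G_x)$ in the norm $\|\cdot\|_{\tau_0/2}$, and that the sum of the norms is at most a constant multiple of $D_\infty\in L^2(0,S)$. By dominated convergence we may sum the identities \eqref{eq:weak} for the $G_n$. Thus $G$ solves \eqref{eq:G}, and it is the only solution by Section~\ref{sec:uniqueness}.

Now let $\alpha\in[1/4,1/2]$ be arbitrary. The first and third bounds in \eqref{eq:bounds} persist, because the norms increase with $\alpha$. Inserting them into \eqref{eq:energy} for $G$, with $\tau\equiv\tau_0$, and using Lemma~\ref{lem:bilinear}, we get $\int_0^s[G]_{\tau_0}\le\eps+\frac12\eps s+\eps$. This gives the second bound.

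For the last assertion, let $\Lambda\ge0$ be the self-adjoint operator on $\cH$ defined by the closed form $\langle f_z,h_z\rangle$ on $\cV$, so that $\|f_z\|=\|\Lambda^{1/2}f\|$. By \eqref{eq:b}, the function $f=\partial_x^mG$ solves
\[
f_s+\Lambda f=R:=\partial_x^m\Big(q(G,G_x)-\kappa e^s\Phi G_x+\tfrac12G+(\tfrac12-\alpha)zG_z\Big).
\]
We have $R\in L^2(0,S;\cH)$. Indeed, the last term is absent if $\alpha=1/2$, and otherwise the factor $z$ is absorbed by the gap between the two Gaussian weights. Duhamel's formula, the spectral theorem, and the bound $\int_0^\infty\mu e^{-2\mu s}\,ds\le\frac12$ for $\mu\ge0$ give
\[
\|f_z(s)\|\le\|\Lambda^{1/2}e^{-s\Lambda}f(0)\|+\|R\|_{L^2(0,S;\cH)} .
\]
The first term on the right is at most $s^{-1/2}\|f(0)\|$, and it is at most $\|f_z(0)\|$ if $f(0)\in\cV$. This completes the proof of Theorem~\ref{thm:precise}.\qed

\subsection{Return to the original variables}
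\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\ell=\tau_0^{3/2}/(672\,\eps)\ge1$, so that $T_\eps=e^\ell$, and let $S=\log(1+T_\eps)$. Then $1+S\le2+\ell\le3\ell$, which is \eqref{eq:S}. Theorem~\ref{thm:precise} gives a unique solution on $[0,T_\eps]$. By \eqref{eq:Jbounds}, \eqref{eq:Agmon}, and \eqref{eq:bounds},
\[
\|\partial_x^mU\|_{L^\infty(\HH)}\le2\eps\,m!\,\tau_0^{-m-1/2},\qquad
\|\partial_x^mV\|_{L^\infty(\HH)}\le6\eps\,(m+1)!\,\tau_0^{-m-3/2},
\]
so the analyticity radius is at least $\tau_0$. For $s>0$, the functions $G$, $G_z$, and $U=JG$ lie in $\cH$ with $\alpha=1/2$, together with all their $x$ derivatives. Since
\[
U_z=G-\tfrac z2U,\qquad U_{zz}=G_z-\tfrac12U-\tfrac z2U_z,
\]
the same holds for $U_z$ and $U_{zz}$ with any $\alpha<1/2$. This is the weighted $H^2$ regularity. In particular $u^P\to\kappa$ as $y\to\infty$, and the equations in \eqref{eq:P} hold almost everywhere.
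\end{proof}

\begin{remark}[\bf The estimates and the solution class of Ignatova and Vicol]\label{rem:IV}
Theorem~2.2 of~\cite{IV16} is stated for $g=e^{-3s/2}G$, with $\delta=\eps\log\frac1\eps$ and $\alpha=\frac{1-\delta}2$. After a change of variables and an application of \eqref{eq:Poincare}, the four quantities used there satisfy
\begin{gather*}
\|g\|_{X_{\tau,\alpha}}=e^{-5s/4}\|G\|_\tau,\qquad
\|g\|_{Y_{\tau,\alpha}}=e^{-5s/4}\partial_\tau\|G\|_\tau\le\sqrt2\,e^{-5s/4}\|G_x\|_\tau,\\
\|g\|_{B_{\tau,\alpha}}=e^{-s}\big(\|G\|_\tau+\|zG\|_\tau+\|G_z\|_\tau\big)\le11e^{-s}\|G_z\|_\tau\le22e^{-s}[G]_\tau,\\
\|g\|_{\widetilde B_{\tau,\alpha}}=e^{-s}\Big(\|G\|_\tau+\sum_{m\ge0}M_m\tau^m\frac{\|z\partial_x^mG\|^2}{\|\partial_x^mG\|}+[G]_\tau\Big)\le69e^{-s}[G]_\tau .
\end{gather*}
Since $dt=e^s\,ds$, the bounds \eqref{eq:bounds} give, with a universal constant $C$,
\begin{gather*}
\|g(t)\|_{X_{\tau_0,\alpha}}\le\eps\jt^{-5/4},\qquad
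\int_0^t\big(\|g\|_{B_{\tau_0,\alpha}}+\|g\|_{\widetilde B_{\tau_0,\alpha}}\big)\,dt'\le C\eps(1+\log\jt)\le\frac{C\jt^\delta}{\log\frac1\eps},\\
\int_0^t\frac{\langle t'\rangle^{5/4}}{\tau_0^{1/2}}\,\|g\|_{Y_{\tau_0,\alpha}}\|g\|_{B_{\tau_0,\alpha}}\,dt'\le C\eps .
\end{gather*}
These imply the estimates of that theorem, with the constant radius $\tau(t)=\tau_0$.

Uniqueness is proved in \cite[Section 4]{IV16} among solutions that obey those estimates. By \eqref{eq:CS} such solutions lie in $\cZ_{\tau_0/2}$, so Section~\ref{sec:uniqueness} covers them. Finally, \cite[Definition 2.1]{IV16} asks that the weighted norms of $\partial_x^m\partial_yg$, for $m\le2$, be bounded down to $t=0$. This is possible only if they are finite for $g_0$, and in that case it follows from the last assertion of Theorem~\ref{thm:precise}.
\end{remark}

\end{document}
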